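\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Improved Algorithms for Randomized Online Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $\bigl(2-\frac{3}{2m}\bigr)$-competitive algorithm for online makespan minimization on $m\ge3$ identical machines.
It improves all the bounds of Seiden [Algorithmica 2000] and shows that randomization helps on six and on seven machines.
On three machines, the ratio $\frac32$ holds even against the preemptive optimum, and for that benchmark it is optimal.
We also prove that the classical lower bound, which tends to $\frac{e}{e-1}$ and is not tight for the expected makespan, is exactly the optimal ratio for the largest expected completion time.
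\end{abstract}

\section{Introduction}\label{sec:introduction}

An online scheduler receives a list of jobs and must commit each of them to one of $m$ identical machines before it sees the next.
Its cost is the makespan, the largest total processing time on a machine.
It is $R$-competitive if its expected cost never exceeds $R$ times the offline optimum.

Graham's rule~\cite{graham}, which always uses a least-loaded machine, has ratio $2-\frac1m$.
No deterministic algorithm is better for $m\le3$~\cite{fkt}.
For large $m$, the best deterministic ratio is between $1.887$~\cite{xiaotan} and $1.9201$~\cite{fw}.

The best randomized ratio is known only for two machines, where it is $\frac43$~\cite{bartal}.
Chen, van Vliet, and Woeginger~\cite{cvw-random} and Sgall~\cite{sgall} proved the lower bound
\[
    \sigma_m=\frac{1}{1-(1-\frac1m)^m},
\]
which tends to $\frac{e}{e-1}$.
Tich\'y~\cite{tichy} showed that it is not tight for $m=3$, and Lin~\cite{lin} recently raised it to $\frac{e}{e-1}+\frac1{715}$ for large $m$.
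The known algorithms are far from these bounds.
Seiden~\cite{seiden} gave one for $3\le m\le7$, and Albers~\cite{albers} gave a $1.916$-competitive one for general $m$.

\paragraph{Our Results.}
Write $R_m^*$ for the optimal randomized competitive ratio on $m$ machines.
Our main result is
\[
    R_m^*\le 2-\frac{3}{2m}\qquad\text{for every }m\ge3.
\]
The table compares it with earlier bounds.
\begin{center}
\begin{tabular}{lccccc}
\hline
$m$ & 3 & 4 & 5 & 6 & 7\\
\hline
Randomized lower bound $\sigma_m$ & 1.4210 & 1.4628 & 1.4873 & 1.5035 & 1.5149\\
\textbf{This paper} & \textbf{1.5} & \textbf{1.625} & \textbf{1.7} & \textbf{1.75} & \textbf{1.7858}\\
Seiden~\cite{seiden} & 1.5567 & 1.6589 & 1.7338 & 1.7830 & 1.8169\\
Deterministic lower bound~\cite{fkt,janke,xiaotan} & 1.6666 & 1.7324 & 1.7491 & 1.7742 & 1.7931\\
\hline
\end{tabular}
\end{center}
To our knowledge, it is the best upper bound for every $3\le m\le17$, and the first to separate randomized from deterministic algorithms for $m=6$ and $m=7$.
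For $m\ge18$ it is weaker than $1.916$, so we do not narrow the asymptotic gap.

The algorithm maintains a distribution over schedules and controls two expectations: the present makespan, and the makespan that one more large job would cause.
One placement rule is good for the first and another is good for the second.
A volume argument shows that if the first expectation uses up its whole budget, then the second is automatically within its budget.
Some mixture of the two rules is therefore good for both.
This suffices for three machines (Section~\ref{sec:warmup}).
With more machines, two large jobs in a row are a further threat.
We show that it is serious only if the input contains $m-1$ other large jobs, and then the optimum grows as well (Section~\ref{sec:main}).

Our second result identifies the objective that $\sigma_m$ measures (Section~\ref{sec:completion}).
The makespan is the largest completion time of a job.
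If the maximum is taken outside the expectation instead of inside, the optimal ratio is exactly $\sigma_m$ for every $m$.
Hence the improvements in~\cite{tichy,lin} cannot be obtained by bounding the expected completion time of any single job.

\paragraph{Additional Related Work.}
The idea of keeping an invariant in expectation by choosing at random between the two least-loaded machines is due to Bartal et al.~\cite{bartal} and Seiden~\cite{seiden}.
Bounding the optimum by twice the $(m+1)$-st largest job is standard; see, for example,~\cite{albers,fw}.
Deterministic algorithms for small $m$ appear in~\cite{cvw-small}.
When preemption is allowed, the optimal ratio is $\sigma_m$~\cite{cvw-preemptive}.

\section{Preliminaries}\label{sec:preliminaries}

The input is fixed before the algorithm makes its random choices, and $\OPT$ denotes the optimal makespan of the jobs seen so far.
Until Section~\ref{sec:completion}, let $m\ge3$ and
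\[
    R=2-\frac{3}{2m},\qquad r=R-1,\qquad \eps=\frac1{m-1}.
\]
Note that $R\ge\frac{2m}{m+1}$.
Let $S$ be the total size of the jobs seen so far, and let $q_i$ be the $i$-th largest size, or $0$ if there are fewer than $i$ jobs.
Define
\[
    G=\begin{cases}
        \max\{S/3,\ q_1\}, & m=3,\\
        \max\{S/m,\ q_1,\ 2q_{m+1}\}, & m\ge4.
    \end{cases}
\]
Two of the $m+1$ largest jobs share a machine, so $G\le\OPT$.
For $m=3$, the value $G$ is the preemptive optimum~\cite{mcnaughton}.
We also use
\[
    H=\max\{G,\eps S\},\qquad g=mG-(m-1)H,\qquad
    C=R\,\frac{G+(m-1)H}{m},\qquad \varphi=g+\min\{G,C-G\}.
\]
Informally, $g$ is the size of a next job that need not increase $G$, and $H$ is the size of the most dangerous next job.
The value $C$ will be a hard cap on the makespan.
All of these depend only on the input, and $G$, $H$, and $C$ never decrease.

In a schedule, we order the machines by nondecreasing load, breaking ties in a fixed way, and speak of the \emph{first}, \emph{second}, and \emph{third} machine.
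The loads of the first two are $a\le b$, and the makespan is $T$.
Every schedule has $T\ge\OPT\ge G$.
When a job of size $p$ arrives, primes denote the values after its arrival.

\begin{observation}\label{obs:basic}
We have $0\le g\le G$ and
\[
    RG\le C\le RH,\qquad C\ge\Bigl(2-\frac2m\Bigr)H,\qquad C-G\ge rH.
\]
If $G'>\max\{G,S'/m\}$, then $p\ge G'/2$, and even $p=G'$ when $m=3$.
\end{observation}

\begin{proof}
The bounds on $g$ and $C$ follow from $G\le H\le\frac{m}{m-1}G$ and $R\ge\frac{2m}{m+1}$.
Also, $C-G-rH=(H-G)(1-\frac Rm)\ge0$.
Finally, if the new job increases $q_i$, then $p\ge q_i'$.
\end{proof}

Whenever we analyze the arrival of a job, we scale all sizes so that $G'=1$, and we put $t=1-g'\in[0,1]$ and $A=C'-1$.
Then $p\le1$, and
\begin{equation}\label{eq:scale}
\begin{gathered}
    H'=1+\eps t,\qquad S+p\le m-1+t,\qquad A=r+\frac{Rt}{m}\ge rH',\\
    \varphi'=\min\Bigl\{2-t,\ R-\Bigl(1-\frac Rm\Bigr)t\Bigr\}.
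\end{gathered}
\end{equation}
The bound on $S+p$ is an equality if $t>0$, and $t=1$ if and only if $G'=S'/m$.
The last formula shows that $\varphi\le RG$ at all times, and that $\varphi$ does not increase while $G$ stays fixed.
We call the job \emph{large} if $p\ge H'/2$ and \emph{small} otherwise.
In every schedule,
\begin{equation}\label{eq:average}
    a\le\frac Sm\le rH'+\frac{H'/2-p}{m},
\end{equation}
so $a\le rH'$ if the job is large.

\section{Warmup: Three Machines}\label{sec:warmup}

\begin{theorem}\label{thm:warmup}
On three machines, there is a randomized online algorithm whose expected makespan is at most $\frac32$ times the preemptive optimum.
No smaller factor is possible.
\end{theorem}

The three lemmas of this section hold for every $m\ge3$ and are used again in Section~\ref{sec:main}.
Call a schedule \emph{admissible} if $T\le C$ and $a\le C-G$, and define
\[
    u=\max\{T,\varphi\},\qquad v=\max\{C,a+H\}.
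\]
Since $a\le S/m\le G$, an admissible schedule has $a+g\le\varphi\le u$.
A distribution over schedules passes the \emph{near test} if $\E[u]\le RG$, and the \emph{far test} if $\E[v]\le RH$.
It is \emph{balanced} if it is supported on admissible schedules and passes both tests.
A balanced distribution has expected makespan at most $RG$.

The first lemma allows us to satisfy the two tests separately.

\begin{lemma}\label{lem:mix}
Consider two distributions over admissible schedules of the same input.
If the first passes the near test and the second passes the far test, then some mixture of them is balanced.
\end{lemma}

\begin{proof}
Every admissible schedule satisfies
\begin{equation}\label{eq:tradeoff}
    u+(m-1)v\le mC=RG+(m-1)RH.
\end{equation}
If $v=C$, this follows from $T\le C$ and $\varphi\le g+C-G\le C$.
If $v=a+H$, it follows from
\begin{align*}
    T+(m-1)(a+H)&\le S+(m-1)H\le2(m-1)H\le mC,\\
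    \varphi+(m-1)(a+H)&\le g+m(C-G)+(m-1)H=mC.
\end{align*}
If the second distribution passes the near test, it is balanced.
Otherwise, some mixture has $\E[u]=RG$ exactly, and~\eqref{eq:tradeoff} gives $\E[v]\le RH$ for this mixture.
\end{proof}

The next lemma shows that always using the first machine passes the near test.

\begin{lemma}\label{lem:near}
Suppose a job arrives at a balanced distribution.
Then $a\le A$ in every schedule, and there is a random variable $w$ with
\[
    \E[w]\le R\qquad\text{and}\qquad w\ge\max\{T,\ a+p,\ \varphi'\}.
\]
If $S\ge m-1$, we can also ensure $w\ge p+2-\frac2m-t$.
\end{lemma}

\begin{proof}
If $G=1$, then $a\le C-1\le A$.
If $t=1$, then $a\le1\le A$.
Otherwise $p\ge\frac12$ by Observation~\ref{obs:basic}, and $a\le\frac Sm\le r+\frac tm\le A$.

Suppose $S\ge m-1$.
Then $G\le1\le H=\eps S$, so $1=(1-\mu)G+\mu H$ for some $\mu\in[0,1]$; we take $\mu=0$ if $G=1$.
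Let $w=(1-\mu)u+\mu v$, so that $\E[w]\le R$ and $w\ge T$.
Since $g=mG-S$ and $H=mH-S$, we have
\[
    (1-\mu)g+\mu H=m-S=p+1-t.
\]
The bounds $u\ge a+g$ and $v\ge a+H$ now give $w\ge a+p$.
Likewise, $u\ge\varphi\ge g+(1-\frac2m)G$ and $v\ge C\ge H+(1-\frac2m)H$ give $w\ge p+2-\frac2m-t$.
It remains to show $\varphi'\le w$.
\begin{itemize}
    \item If $G=1$, then $\varphi'\le\varphi\le u=w$.
    \item If $t=1$, then $\varphi'\le1$. The value $\max\{T,a+p\}$ is the makespan of a schedule of the new input, so it is at least $G'=1$.
    \item Otherwise, Observation~\ref{obs:basic} gives $p\ge\frac2m$, so $\varphi'\le2-t\le w$.
\end{itemize}

Now suppose $S<m-1$.
Then $H\le1$, and hence $T\le C\le R$.
If $t\le\frac12$, take $w=R$.
This works because $\varphi'\le R$ and
\begin{equation}\label{eq:greedy}
    a+p\le\frac{m-1+t}{m}+\Bigl(1-\frac1m\Bigr)p\le2-\frac{2-t}{m}.
\end{equation}
If $t>\frac12$, take $w=v+R(1-H)$.
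Then $\E[w]\le R$ and $w\ge\max\{T,a+1\}$.
Moreover, $w\ge C+R(1-H)\ge2-\frac2m$, while $\frac Rm\le\frac12$ gives $\varphi'\le R-\frac14\le2-\frac2m$.
\end{proof}

For the far test, it is enough not to raise the least load above the threshold
\[
    \tau=\begin{cases}
        rH', & \text{if the job is large},\\
        C'-H', & \text{if the job is small}.
    \end{cases}
\]
In both cases, $C'-H'\le\tau\le rH'$.

\begin{lemma}\label{lem:far}
Suppose a job arrives at a balanced distribution and is placed so that $a'\le\max\{a,\tau\}$ in every schedule.
Then the new distribution passes the far test.
\end{lemma}

\begin{proof}
Let $\delta=\frac Sm-rH'$.
If $\delta\le0$, then $a\le rH'$.
If $H=G$, then $a\le C-G=rH\le rH'$.
In both cases $v'\le RH'$ in every schedule.
So assume that $\delta>0$ and $H=\eps S>G$.
By~\eqref{eq:average}, the job is small.

Write $s=RH-C=\frac Rm(H-G)$, $D=\frac{H}{2m}$, and $d=v-RH=\max\{a-rH,-s\}$.
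Observation~\ref{obs:basic} gives $0\le s\le D$, and $\frac Sm=rH+D$ gives $d\le D$.
Since $\delta=D-r(H'-H)$, the number $\kappa=\delta/D$ lies in $(0,1]$, and
\[
    a-rH'\le d-(1-\kappa)D\le\kappa d.
\]
We also have $s'\ge\kappa s$.
Indeed, if $G'=G$ or $G'=S'/m$, then $H'-G'\ge H-G$, so $s'\ge s$.
Otherwise $p\ge\frac12$, and~\eqref{eq:average} gives $\kappa s\le\delta\le\frac{H'-1}{2m}\le s'$.
As $\tau=C'-H'$, we conclude that
\[
    v'-RH'\le\max\{a-rH',-s'\}\le\kappa d.
\]
The right-hand side has nonpositive expectation.
\end{proof}

Admissibility will come from two volume bounds that hold in every schedule:
\begin{equation}\label{eq:volume}
    \min\{a+p,b\}\le1-\eps(1-t),\qquad
    b+p\le1+\eps t+(1-\eps)p\le2-\eps(1-t).
\end{equation}
For the first, put the job on the first machine.
The least load becomes $\min\{a+p,b\}$, and some machine has load at least $1$, so the least load is at most $\eps(S'-1)$.
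The second follows from $b\le\eps S$.
A direct calculation gives
\begin{equation}\label{eq:threshold}
    1-\eps(1-t)-A=\frac{m-3}{2m(m-1)}\Bigl(1-\frac{t}{t_0}\Bigr),
    \qquad\text{where }t_0=\frac{m}{2m-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:warmup}]
The algorithm keeps the distribution of its schedule balanced, which it is on the empty input.
For $m=3$, equations~\eqref{eq:volume} and~\eqref{eq:threshold} show that putting a new job on the first or the second machine keeps every schedule admissible.
Always using the first machine passes the near test by Lemma~\ref{lem:near}.
Always using the second passes the far test by Lemma~\ref{lem:far}.
The algorithm chooses between them with a fresh coin, whose bias is given by Lemma~\ref{lem:mix} and depends only on the jobs seen so far.

For the lower bound, four unit jobs have preemptive optimum $\frac43$, and every non-preemptive schedule of them has makespan at least $2$.
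\end{proof}

\section{The Main Upper Bound}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $m\ge3$, we have $R_m^*\le2-\frac{3}{2m}$.
\end{theorem}

By Theorem~\ref{thm:warmup}, we may assume $m\ge4$.
Then $\frac12<t_0\le\frac47<\frac58\le r$.
When $t<t_0$, the right-hand side of~\eqref{eq:threshold} is positive, and a schedule may have no admissible placement.
For example, take $m-1$ unit jobs on separate machines, followed by a job of size $\frac{m-1}{m-2}$.
This example is harmless, because one more such job would raise $G$ to $2$.
The same loads would be harmful if they consisted of tiny jobs.
We avoid this by skipping the first machine only when necessary.

Call a schedule \emph{regular} if its makespan was at most $C$ after every job, and every job was placed in one of the following ways, where all quantities refer to the arrival of that job:
\begin{itemize}
    \item on the first machine;
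    \item on the second machine, provided that $\min\{a+p,b\}>rH'$;
    \item on the third machine, provided that $\min\{a+p,b\}>C'-H'$.
\end{itemize}

\begin{lemma}\label{lem:regular}
Every regular schedule satisfies at least one of
\[
    \textup{(i)}\ \ b-a\le q_{m-1},\qquad
    \textup{(ii)}\ \ b-a\le\frac{b}{2r},\qquad
    \textup{(iii)}\ \ (m-2)b\le(1-2r\eps)S.
\]
Each of \textup{(ii)} and \textup{(iii)} implies $(m-2)b\le rS$.
\end{lemma}

\begin{proof}
We use induction on the number of jobs, starting from the empty schedule.
A step with $b'=b$ preserves each of the three conditions.
This covers every placement on the third machine.

If the job goes to the second machine, then each machine other than the first two has load at least $b'$.
Hence $S'-(m-2)b'\ge a+b+p>2rH'\ge2r\eps S'$, which is (iii).

Suppose the job goes to the first machine and $b'>b$, so that $a'=b$.
Consider the last job that did not go to the first machine.
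Suppose that there is no such job, or that all loads were below $b'$ right after it.
Then each of the $m-1$ most loaded machines first reached load $b'$ by receiving a job while it was least loaded, and so had load at most $a'$.
This gives $m-1$ jobs of size at least $b'-a'$, which is (i).
Otherwise, let $C^*$ and $H^*$ be the values of $C$ and $H$ right after that job.
Then $b'\le C^*$.
Just before that job, the second smallest load exceeded $C^*-H^*$, and it never decreases.
Since $C^*\ge2rH^*$ by Observation~\ref{obs:basic}, we get
\[
    a'=b>C^*-H^*\ge\Bigl(1-\frac1{2r}\Bigr)C^*\ge\Bigl(1-\frac1{2r}\Bigr)b',
\]
which is (ii).

Finally, (ii) gives $S\ge a+(m-1)b\ge(m-\frac1{2r})b=\frac{(m-2)b}{r}$.
For (iii), the inequality $1-2r\eps\le r$ is equivalent to $R\ge\frac{2m}{m+1}$.
\end{proof}

The next lemma treats the case in which the first machine is not an admissible choice.
If the second machine is also expensive, then the new input has $m$ jobs of substantial size.

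\begin{lemma}\label{lem:blocked}
Suppose a job arrives at a regular schedule with $\min\{a+p,b\}>A$.
Then $t<t_0$ and $b<\frac32-t_0$.
If moreover $b+p>R$, then $\min\{a+p,b\}\le2rq_m'$.
\end{lemma}

\begin{proof}
Equations~\eqref{eq:volume} and~\eqref{eq:threshold} give $t<t_0$.
From $(m-1)b\le S'-(a+p)$ we get $b<1+\eps(t-A)$.
This bound increases with $t$, and at $t=t_0$ it equals $1-\frac{1-\eps}{2m-1}$.
Therefore $b<1-\frac{1}{4m-2}=\frac32-t_0$.

Now let $b+p>R$.
Since $q_m'\ge\min\{p,q_{m-1}\}$, it suffices to show that $\min\{a+p,b\}\le2rp$ and $b\le2rq_{m-1}$.
We have $p>R-b>r+\frac1{4m-2}$, so
\[
    2rp>2r^2+\frac{r}{2m-1}\ge1-\frac1{2m-1}\ge\min\{a+p,b\}.
\]
The middle inequality reads $\frac{195}{224}\ge\frac67$ for $m=4$, and its left side exceeds $1$ for $m\ge5$.
The last inequality is~\eqref{eq:volume} with $t<t_0$.

For the second bound, we show that conditions (ii) and (iii) of Lemma~\ref{lem:regular} both fail.
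Then (i) holds, and $q_{m-1}\ge b-a>\frac b{2r}$, as required.
Let $Z=S-(m-2)b$.
From $S\le m-1+t-p$, $p>R-b$, and $b>A$, we obtain
\begin{equation}\label{eq:Z}
    Z<(m-2)(1-r)+\Bigl(1-\frac{(m-3)R}{m}\Bigr)t.
\end{equation}
If (ii) or (iii) holds, then $S\ge\frac{(m-2)b}{r}$.
Since $\frac{(m-2)(1-r)}{r}=\frac{3(m-2)}{2m-3}\ge\frac65$, this gives
\[
    Z\ge\frac{(m-2)(1-r)}{r}\,b>(m-2)(1-r)+\frac{6R}{5m}\,t.
\]
For $m\ge5$ we have $(m-3+\frac65)\frac Rm>1$, so this contradicts~\eqref{eq:Z}.

For $m=4$, we have $b>A=\frac58+\frac{13}{32}t$, and~\eqref{eq:Z} gives $Z<\frac34+\frac{19}{32}t<\frac98$.
Condition (iii) would give $Z\ge\frac{10}{7}b>\frac{25}{28}+\frac{65}{112}t$, a contradiction.
Suppose (ii) holds, so that $a\ge\frac b5>\frac18$.
Since $Z\ge a+T$ and $T\ge b>\frac58$, we get $T<1$ and $a<\frac12$.
Thus $G<1$, and the old input has at most three jobs of size at least $\frac12$, so $2q_5'<1$.
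As $t<1$, the only way to have $G'=1$ is $p=1$.
But then $b\le\frac{rS}{2}\le\frac58+\frac5{16}t\le A$, again a contradiction.
\end{proof}

A schedule as in Lemma~\ref{lem:blocked} may have to leave a balanced distribution.
The other schedules can then no longer rely on it to lower their average cost.
The following lemma shows that they do not need to.

\begin{lemma}\label{lem:split}
Suppose a job arrives with $t<t_0$, and some regular schedule of the old input has $b>A$.
Then every schedule of the old input has $a+p\le R$.
\end{lemma}

\begin{proof}
Let $\hat a\le\hat b$ be the two smallest loads of the regular schedule, and suppose that some schedule has $a+p>R$.
Write $\eta=1-p$.
Inequality~\eqref{eq:greedy}, which holds for every schedule, gives $\eta<\eps(t-\frac12)$.
Hence $t>\frac12$ and $\eta<\frac{\eps}{14}<\frac t5$.
We have $S\le m-2+t+\eta$.
Also, $\frac{R(m-2)}{rm}$ equals $\frac{13}{10}$ for $m=4$ and is at least $\frac{2(m-2)}m\ge\frac65$ for $m\ge5$.
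Therefore
\[
    \frac{rS}{m-2}\le r+\frac{r(t+\eta)}{m-2}\le A<\hat b.
\]
By Lemma~\ref{lem:regular}, $q_{m-1}\ge\hat b-\hat a\ge m\hat b-S>mA-S$.
In any schedule, some machine holds none of the $m-1$ largest jobs.
Using~\eqref{eq:threshold} and $1-\frac t{t_0}<\frac1{2m}$, we get
\[
    a\le S-(m-1)q_{m-1}<m\bigl(S-(m-1)A\bigr)
    \le m\eta+\frac{m-3}{2}\Bigl(1-\frac t{t_0}\Bigr)<\frac2{21}+\frac14.
\]
So $a+p<\frac32<R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a schedule \emph{crowded} if $T\le RG$ and $rH<a\le2rq_m$.
We maintain a finitely supported distribution over regular schedules, together with a partition of its support into \emph{classes}.
Each class either is a single crowded schedule or has a balanced conditional distribution.
This implies $\E[T]\le RG\le R\OPT$.
The distribution and the partition depend only on the input so far, so the algorithm can compute them and follow the rule for the class of its own schedule.

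A regular schedule with
\begin{equation}\label{eq:settled}
    T\le RG\qquad\text{and}\qquad a\le r\max\{H,2q_m\}
\end{equation}
can form a class by itself.
Indeed, it is crowded if $a>rH$.
Otherwise its point mass is balanced, because $rH\le C-G$ and $\varphi\le RG$.
The empty schedule satisfies~\eqref{eq:settled}.

Let a job arrive, and consider one class.
If the class is balanced, take $w$ from Lemma~\ref{lem:near}.
If it is crowded, take $w=R$.
We still have $w\ge\max\{T,a+p,\varphi'\}$.
Indeed, if $p\ge q_m$, then $2q_m\le G'=1$, so $a\le r$.
If $p<q_m$, then $2p\le G'=1$, so $a+p\le\frac32$.

\medskip\noindent
\emph{Case 1: the class is crowded and $a>rH'$.}
We put the job on the second machine.
The job is small by~\eqref{eq:average}, and $H'\le1+\eps$, so
\[
    b+p\le\eps(S'-a-p)+p<\Bigl(1-r\eps+\frac{1-\eps}2\Bigr)H'
    \le\Bigl(\frac32-\eps\Bigr)(1+\eps)\le\frac{25}{16}<R.
\]
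The new schedule is regular and satisfies~\eqref{eq:settled}.

\medskip
In the remaining cases, every schedule of the class has $a\le A$.
So a job on the first machine finishes by $A+1=C'$.
Define the \emph{careful rule} as follows.
If $\min\{a+p,b\}\le\tau$, use the first machine.
Otherwise, use the second machine for a large job and the third machine for a small job.
These placements are allowed in a regular schedule, and they give $a'\le\max\{a,\tau\}\le A$.
The rule passes the far test: by Lemma~\ref{lem:far} if the class is balanced, and because $a'\le rH'$ if it is crowded.

If the rule uses the third machine, then $\min\{a+p,b\}>C'-H'\ge H'/2$.
The load of the third machine is then at most $\frac{S'-(a+p)-b}{m-2}<H'$, so the job finishes before $\frac32H'\le C'$.
Thus the careful rule gives an admissible schedule whenever the job is small or $b+p\le C'$.

\medskip\noindent
\emph{Case 2: the job is large, $t<t_0$, and some schedule of the class has $b>A$.}
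Since $t_0(2-\eps)<1$, we have $p\ge H'/2>t$.
Hence $S<m-1$ and $H\le1$, so every schedule of the class has $T\le C\le R$.
It also has $a+p\le R$ by Lemma~\ref{lem:split}, and $a\le rH'$ by~\eqref{eq:average}.
We dissolve the class and treat each of its schedules separately.
\begin{itemize}
    \item Suppose $\min\{a+p,b\}\le A$. Then $b+p\le1+A=C'$. This is clear if $b\le A$, and otherwise it follows from~\eqref{eq:volume}, since $p\le A$ and $t\le A$. So the careful rule gives an admissible schedule with $v'\le RH'$. The first machine gives an admissible schedule with $u'\le R$. By Lemma~\ref{lem:mix}, a mixture of the two forms a balanced class.
    \item If $\min\{a+p,b\}>A$ and $b+p\le R$, we use the second machine. The result is regular and satisfies~\eqref{eq:settled}.
    \item If $\min\{a+p,b\}>A$ and $b+p>R$, we use the first machine. The result is regular and satisfies~\eqref{eq:settled} by Lemma~\ref{lem:blocked}.
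\end{itemize}

\noindent
\emph{Case 3: neither of the above.}
If the job is large, then $t\ge t_0$ or all schedules of the class have $b\le A$.
Either way $b+p\le C'$, using~\eqref{eq:volume} and~\eqref{eq:threshold} when $t\ge t_0$.
So the careful rule gives admissible schedules, whatever the size of the job.

Define the \emph{thrifty rule} to use the first machine if $\min\{a+p,b\}\le A$, and the second machine otherwise.
These placements are allowed in a regular schedule, and they give $a'\le A$.
We claim that this rule gives admissible schedules and passes the near test.
If it never uses the second machine, the claim follows from $u'\le w$.
Otherwise, $t<t_0$ by Lemma~\ref{lem:blocked}.
Since we are not in Case~2, the job is then small, and $p<\frac{1+\eps t_0}{2}\le\frac{25}{42}<r$.
Wherever the second machine is used, Lemma~\ref{lem:blocked} gives
\[
    b+p<p+\frac32-t_0<R,
\]
which proves admissibility.
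For the near test, there are three possibilities.
\begin{itemize}
    \item If the class is crowded, then $u'\le R$.
    \item If it is balanced and $S\ge m-1$, then $p+\frac32-t_0\le p+2-\frac2m-t\le w$, so $u'\le w$ in every schedule.
    \item If it is balanced and $S<m-1$, then every schedule has $T\le C\le R$ and $a+p\le b+p<1+r$, so $u'\le R$.
\end{itemize}
By Lemma~\ref{lem:mix}, a mixture of the thrifty and the careful rule turns the class into a balanced class.
This restores the invariant in all cases.
\end{proof}

\section{The Largest Expected Completion Time}\label{sec:completion}

Let $F_j$ be the completion time of the $j$-th job, that is, the load of its machine right after the job is assigned.
The expected makespan is $\E[\max_jF_j]$.
We now exchange the expectation and the maximum.

\begin{theorem}\label{thm:completion}
For every $m\ge2$, there is a randomized non-preemptive online algorithm with $\max_j\E[F_j]\le\sigma_m\OPT$ on every input.
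No smaller factor is possible.
\end{theorem}

The algorithm imitates the optimal preemptive algorithms~\cite{cvw-preemptive,ejs}.
In the version of Ebenlendr, Jawor, and Sgall~\cite{ejs}, a job is split between two adjacent virtual machines.
We replace the split by a coin toss.

\begin{proof}
Let $\gamma=1-\frac1m$, and let $p_j$ be the size of the $j$-th job.
Put
\[
    B_j=\max\Bigl\{\frac{p_1+\dots+p_j}{m},\ p_1,\dots,p_j\Bigr\},\qquad d_j=\sigma_mB_j.
\]
We ensure $\E[F_j]\le d_j$.
The algorithm keeps a random labeling of the machines by $1,\dots,m$.
Let $\lambda_i$ be the expected load of the machine with label $i$.
Just before job $j$, we will have $\lambda_1\le\dots\le\lambda_m\le d_j$, and we show below that $\lambda_1+p_j\le d_j$.

If $\lambda_m+p_j\le d_j$, the job goes to label $m$.
Otherwise, take $i$ with $\lambda_i\le d_j-p_j<\lambda_{i+1}$.
A fresh coin sends the job to label $i$ or $i+1$, with the bias for which $\E[F_j]=d_j$.
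The chosen machine receives label $m$, the other one receives label $i$, and the labels above $i+1$ decrease by one.
The new expected loads are
\[
    \lambda_1,\ \dots,\ \lambda_{i-1},\ \ \lambda_i+\lambda_{i+1}+p_j-d_j,\ \ \lambda_{i+2},\ \dots,\ \lambda_m,\ \ d_j,
\]
and they are again sorted.
Let $\Lambda_k=\lambda_1+\dots+\lambda_k$.
For each $k<m$, job $j$ either leaves $\Lambda_k$ unchanged or replaces it by $\Lambda_{k+1}+p_j-d_j$.

To bound $\lambda_1$ before job $j$, go back to the last change of $\Lambda_1$, then to the last change of $\Lambda_2$ before that, and so on.
Stop on reaching $\Lambda_m$ or a sum that has not changed since the start.
This yields jobs $j_1<\dots<j_k=j$ with
\[
    \lambda_1+p_j-d_j=X_0+\sum_{i=1}^k(p_{j_i}-d_{j_i}),
\]
where either $X_0=0$, or $k=m$ and $X_0$ is the total size before job $j_1$.
In the first case, every term is nonpositive.
In the second, let $X_i=X_0+p_{j_1}+\dots+p_{j_i}$.
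The value $B_{j_i}$ is at least $X_i/m$ and at least $X_i-X_{i-1}$, so
\[
    B_{j_i}\ge\gamma^{i-1}\frac{X_i}{m}+(1-\gamma^{i-1})(X_i-X_{i-1})
    =(1-\gamma^i)X_i-(1-\gamma^{i-1})X_{i-1}.
\]
Summing over $i$ gives $\sum_id_{j_i}\ge X_m$, and hence $\lambda_1+p_j\le d_j$.

For the lower bound, we use the geometric jobs of~\cite{cvw-random,sgall}, namely $p_j=\gamma^{-j}$ for $1\le j\le n$.
The first $j$ jobs have optimum $p_j$.
To see this, pack them from largest to smallest into machines of capacity $p_j$; the free space before job $i$ is $mp_i$, so the job fits somewhere.
An algorithm with factor $\rho$ therefore has $\E[F_j]\le\rho p_j$ for all $j$.

Fix any assignment and an integer $k\ge0$ with $km<n$.
At least $n-km$ jobs $j$ have a $k$-th predecessor $\pi_k(j)$ on their machine, where $\pi_0(j)=j$.
The differences $j-\pi_k(j)$ sum to at most $kn$ on each machine.
Since $F_j/p_j=\sum_k\gamma^{j-\pi_k(j)}$, Jensen's inequality gives, for every $K<n/m$,
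\[
    \frac1n\sum_{j=1}^n\frac{F_j}{p_j}\ge\sum_{k=0}^K\Bigl(1-\frac{km}{n}\Bigr)\gamma^{\frac{kmn}{n-km}}.
\]
Taking expectations, and letting first $n$ and then $K$ tend to infinity, yields $\rho\ge\sum_{k\ge0}\gamma^{km}=\sigma_m$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The randomized competitive ratio on $m\ge3$ identical machines is at most $2-\frac3{2m}$.
Together with Tich\'y's bound, this gives $\frac{27}{19}<R_3^*\le\frac32$, and any further improvement on three machines needs a stronger benchmark than the preemptive optimum.
Against that benchmark, $m+1$ unit jobs force the ratio $2-\frac2{m+1}$.
This value is attained on three machines, and we do not know whether it is attained for every $m$.

For large $m$, the gap between Lin's lower bound and $1.916$ remains open.
By Theorem~\ref{thm:completion}, every individual job can meet the ratio $\frac{e}{e-1}$ in expectation.
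The remaining difficulty is to control all completion times at once.

\end{document}
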